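\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tb}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\begin{document}

\title{Translation-invariant spin systems at the information storage limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A code realized as the ground space of a frustration-free local Hamiltonian on $n=L^D$ classical spins obeys $kd^{1/D}=O(n)$. Yoshida's fractal codes approach this bound, with $k\sim L^{D-1}$ and $d\sim L^{D-\epsilon}$. The codes known to reach it with growing distance use interactions that vary from site to site. We show that, for every $D\geq2$, one fixed interaction on binary spins, repeated at every site of the torus, gives $k=\Theta(L^{D-1})$, $d=\Theta(L^D)$ and the optimal energy barrier $\Theta(L^{D-1})$ for all large $L$. The interaction is nonlinear, and we prove that it must be: a linear translation-invariant code on the torus either has bounded distance or misses the bound by a power of $n$. This disproves a conjecture of Lin, Wang and Hsieh.
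\end{abstract}

\maketitle

\section{Introduction and summary of results}

How many bits can a piece of matter hold, and how safely? For classical spins on a $D$-dimensional lattice the question has a sharp form. Store the data in the ground states of a frustration-free Hamiltonian with finite-range interactions, called a \emph{local code}. If $n=L^D$ spins hold $k$ bits, and any two ground states differ in at least $d$ spins, then the bound of Bravyi, Poulin and Terhal~\cite{BPT} reads
\begin{align}
kd^{1/D}=O(n).\label{eq:bound}
\end{align}

Yoshida~\cite{Yoshida} came close to this limit with one linear rule repeated throughout the bulk, the rule of Pascal's triangle modulo a prime $p$. His fractal codes have $k=\Theta(L^{D-1})$ and $d=L^{D-\epsilon}$ when $L$ is a power of $p$. The loss $\epsilon$ tends to zero only as the number $p$ of spin states grows. Baspin~\cite{Baspin} and Lin, Wills and Hsieh~\cite{LWH} later removed the loss by laying out a good low-density parity-check code with long wires. The codes of~\cite{LWH} also have the largest possible energy barrier, $\Theta(L^{D-1})$, whereas that of fractal codes is logarithmic.

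These constructions give up the feature that made fractal codes models of matter: their interactions depend on position and on $L$. Whether the optimal parameters are compatible with translation invariance was asked in~\cite{LWH}. Lin, Wang and Hsieh~\cite{LWaH} conjectured that some linear translation-invariant code on the two-dimensional torus, with several spins per site, has $k=\Theta(L)$, $d=\Theta(L^2)$ and barrier $\Theta(L)$. Recently, Perkovi\'c and Placke~\cite{PP} classified the two-dimensional binary linear models. Their classification leaves the models with fractal excitations as the only linear candidates for saturating Eq.~(\ref{eq:bound}) with growing distance. We settle both the linear and the nonlinear problem for classical codes on the torus, in every dimension.\\

\tb{Setting:}
A \emph{translation-invariant code} consists of a finite alphabet $\Sigma$ and finitely many constraints, each supported in a cube of side $\omega$. All of these are independent of $L$. Every constraint is imposed at every site of $\Z_L^D$, and the energy $E(c)$ of a configuration $c$ is the number of violations. The codewords are all the configurations of energy zero, and there are $2^k$ of them. The \emph{energy barrier} $\mathcal E$ is the least number such that two distinct codewords can be joined by single-spin changes without exceeding energy $\mathcal E$.

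We call the code \emph{linear} if $\Sigma$ is an abelian group and the patterns allowed by each constraint form a subgroup. This includes parity checks over any finite field, with any number of spins per site.\\

\tb{Main theorems:}
The first theorem removes the loss $\epsilon$ while keeping translation invariance.

\begin{theorem}[Exact saturation]\label{thm:main}
For every $D\geq2$ there is a translation-invariant code with $\Sigma=\{0,1\}$ such that, for all sufficiently large $L$,
\begin{align}
k=\Theta(L^{D-1}),\qquad d=\Theta(L^D),\qquad \mathcal E=\Theta(L^{D-1}).
\end{align}
\end{theorem}

The second shows that no linear rule on the torus can do this.

\begin{theorem}[Linear codes lose a power]\label{thm:linear}
Fix a linear translation-invariant code in $D\geq2$ dimensions. Either $d=O(1)$, or else $k=O(L^{D-1})$ and there is $\epsilon>0$ such that, for every sufficiently large $L$,
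\begin{align}
k\leq L^{D-1-\epsilon}\qquad\mbox{or}\qquad d\leq L^{D-\epsilon}.
\end{align}
In the second case $kd^{1/D}=O(n^{1-\epsilon/D^2})$.
\end{theorem}

Thus the conjecture of~\cite{LWaH} fails along every sequence of sizes, already for $k$ and $d$. The two theorems also cover the whole tradeoff curve: if $d\to\infty$, translation invariance allows saturation only at the point reached in theorem~\ref{thm:main} (fact~\ref{fact:corner}).\\

\tb{Ideas and their sources:}
The data in theorem~\ref{thm:main} form an expander code~\cite{SS} carried by straight wires, as in~\cite{Baspin,LWH}. The difficulty is that the ground state must draw the wiring by itself, and that the drawing must survive $\Theta(L)$ violations in two dimensions. We let blocks of side about $\sqrt L$ hold their own addresses and compute their part of the wiring. Such blocks go back to G\'acs~\cite{Gacs} and to Durand, Romashchenko and Shen~\cite{DRS}. Addresses are written as a robust positioning sequence, in the sense of~\cite{BK}, and are copied along lines in three directions. Any two directions check the third, which is the source of the barrier. An aperiodic layer forces blocks to appear, as in~\cite{JV}. Its aperiodicity comes from stripe densities obeying a quadratic equation, as in the tile sets of Kari, Labb\'e and Mostert~\cite{KLM}.

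For theorem~\ref{thm:linear} we use the polynomial formalism~\cite{Haah}. Sizes with large $k$ are known to exist~\cite{Silverman}. We show that they are arithmetically special, using an auxiliary polynomial in the manner of Stepanov. Related arguments in characteristic $p$ appear in~\cite{CZ,Voloch}. On the special sizes we build a fractal codeword.\\

\tb{Comments:}
Section~\ref{sec:2dim} treats the two-dimensional code, and section~\ref{sec:Ddim} completes the proof of theorem~\ref{thm:main}. Section~\ref{sec:linear} proves theorem~\ref{thm:linear}, and its notation is independent of the earlier sections. Section~\ref{sec:open} lists what remains open. Four technical lemmas are proved in the appendix.

\section{Two-dimensional code}\label{sec:2dim}

We first allow a large alphabet made of several layers. Below, $\ell_0$ is a large constant, and implied constants depend on neither $L$ nor $\ell$.

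\subsection{Basic properties of the address word}

Let $t(u)$ be the Thue--Morse sequence, the parity of the binary digit sum of $u$. Let $F(u)$ be the Fibonacci word, the fixed point of $1\mapsto10$, $0\mapsto1$. Any $h$ consecutive letters of $F$ sum to $\varphi h+O(1)$, where $\varphi=(\sqrt5-1)/2$.

For $\ell\geq\ell_0$ put $b=\lfloor\sqrt\ell\rfloor$ and write $\ell=mb+r$ with $0\leq r<b$, so that $b\leq m\leq b+2$. Cut $\Z_\ell$ into consecutive \emph{segments} numbered $\nu=0,\dots,m-1$. The first $r$ have length $b+1$ and the others have length $b$. The \emph{address word} $s_\ell$ is the $\ell$-periodic word whose letter at position $u\geq0$ of segment $\nu$ records:
\begin{enumerate}
\item[(i)] a bit $\chi$, equal to $1$ if and only if $u\geq b/2$;
\item[(ii)] $t(u)$ and $t(u+b)$, and also $t(u+g)$ and $\lfloor100g/b\rfloor$ for $g=\ell-b^2$ and for $g=\nu$;
\item[(iii)] the $u$-th binary digits of $\ell$ and $\nu$, and the bit $F(u)$;
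\item[(iv)] whether the position is \emph{active}, meaning $\nu<b$ and $u<b$.
\end{enumerate}
The alphabet does not depend on $\ell$. An active position has the \emph{address} $(\nu,u)\in\Z_b^2$.

A \emph{wall} of any word over this alphabet is a position $z$ with $\chi(z-1)=1$ and $\chi(z)=0$. The walls of $s_\ell$ are the starting points of its segments.

\begin{lemma}[Recognition]\label{lem:recog}
Let $\ell,\ell'\geq\ell_0$ have parameters $b,b'$, and put $\rho=10^{-4}$.

(a) Place a segment of $s_\ell$ and a segment of $s_{\ell'}$ on $\Z$, with starting points at most $b/100$ apart, and suppose $|b-b'|\leq b/100$. If they differ at fewer than $b/32$ positions of a common interval of length at least $b/4$, then they have the same starting point, the same $\ell$ and the same $\nu$.

(b) Let $J$ be a segment of $s_\ell$. Let $a$ be a concatenation of segments of $s_{\ell'}$, in any order, that covers $J$ and the $b/100$ positions before it. If $a$ differs from $s_\ell$ in at most $\rho b$ of these positions, then $\ell'=\ell$, and $J$ is a segment of $a$ with the same number $\nu$.
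\end{lemma}

\subsection{Definition of the code}

\tb{Expander:}
The $8$-regular Margulis--Gabber--Galil graph on $\Z_b^2$ joins $(x,y)$ to $(x\pm2y,y)$, $(x\pm(2y+1),y)$, $(x,y\pm2x)$ and $(x,y\pm(2x+1))$. For every $b$ its second eigenvalue is at most $5\sqrt2$~\cite[Theorem 8.2]{HLW}. Add eight copies of the identity to these maps and take all words of a fixed large length. We obtain affine permutations $g_1,\dots,g_\Delta$ whose averaging operator has norm at most $\lambda=10^{-3}$ on functions of mean zero. By the Gilbert--Varshamov bound, we may take $\Delta$ so large that some linear code $C_0\subset\F_2^\Delta$ has dimension at least $3\Delta/4$ and distance at least $\Delta/40$.

Follow each $g_\mu$ by the shear $(x,y)\mapsto(x+\Gamma y,y)$, where $\Gamma$ exceeds all the matrix entries in absolute value. This preserves the norm bound. The first coordinate of $g_\mu(x,y)$ now has the form $A_\mu x+B_\mu y+C_\mu$, where the integer $B_\mu$ is nonzero and independent of $b$.\\

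\tb{Labels, blocks and marks:}
For a site $(i,j)$ put $z_1=i$, $z_2=j$ and $z_3=-i-j$. Any two of these are coordinates on the lattice. An \emph{$\alpha$-line} is a line on which $z_\alpha$ is constant, so $1$-lines are columns and $2$-lines are rows. A triple of words $(a_1,a_2,a_3)$, with $a_\alpha$ read along $z_\alpha$, is \emph{ideal} if for some $\ell\geq\ell_0$
\begin{align}
a_\alpha(z_\alpha)=s_\ell(z_\alpha-o_\alpha),\qquad o_1+o_2+o_3\equiv0\pmod\ell.
\end{align}
For two directions $\alpha,\beta$, a \emph{block} is a set $J_\alpha\times J_\beta$ whose sides each run from one wall up to, but not including, the next.

In an ideal triple, a site has \emph{mark} $\mu$ if its column and row are active, with addresses $v$ and $g_\mu v$. Each $\{1,2\}$-block contains $O(1)$ marks. Indeed, its two segment numbers fix $B_\mu u$ modulo $b$, which leaves at most $|B_\mu|$ values of $u$.\\

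\tb{Rules:}
The Hamiltonian imposes four rules.
\begin{enumerate}
\item Each site holds three letters $a_1,a_2,a_3$, its \emph{labels}, and $a_\alpha$ is constant along $\alpha$-lines.

\item For each of the three pairs of directions, the labels on every block are those of a block of some ideal triple. The $\{1,2\}$-blocks display their marks.

\item Let $F_1(i)$ and $F_2(j)$ be the Fibonacci bits of $a_1$ and $a_2$. Each site holds integers $e,e'$ bounded by a large constant. They vanish if $j$ is a wall of $a_2$. Otherwise
\begin{align}
e(i,j)&=e(i-1,j-1)+F_1(i)-F_2(j),\label{eq:e}\\
e'(i,j)&=e'(i-F_2(j),j-1)+F_1(i)F_2(j)+F_2(j)-1.\label{eq:e2}
\end{align}
A second pair of integers obeys the same rule with rows and columns exchanged.

\item Each site holds \emph{data} $y,y'\in C_0$. The vector $y$ is constant along columns and vanishes on inactive columns, and $y'$ behaves likewise on rows. At a site displaying mark $\mu$, we have $y_\mu=y'_\mu$.
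\end{enumerate}
Rules 1, 3 and 4 are local as stated. Rule 2 is made local by an auxiliary layer for each pair of directions.

\begin{lemma}[Blocks check themselves]\label{lem:block}
There is a layer with a finite alphabet and finite-range constraints with the following property. Suppose that the labels on a block are constant along lines. Then the layer can be filled in on that block without violation if and only if the block is a block of an ideal triple. The filling is then unique, and for the pair $\{1,2\}$ it displays the correct marks.
\end{lemma}

\subsection{Ground states}

\begin{lemma}[Ground states]\label{lem:ground}
If a configuration on $\Z_L^2$ obeys rules 1--3, its labels are ideal and $\ell$ divides $L$. Conversely, every ideal triple with $\ell\mid L$ extends to such a configuration in exactly one way.
\end{lemma}

\begin{proof}
Suppose that $a_2$ has no wall. Summing Eqs.~(\ref{eq:e}) and (\ref{eq:e2}) over the torus shows that the averages of $F_1,F_2$ satisfy $\bar F_1=\bar F_2$ and $\bar F_1\bar F_2+\bar F_2-1=0$. This has no rational solution. So $a_2$ has a wall, and so does $a_1$.

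The torus is therefore tiled by $\{1,2\}$-blocks, each of which is ideal. Such a block sees at least $2b-1$ consecutive letters of $a_3$, so $a_3$ has walls too. Now rule 2 applies to all three pairs. Each $a_\alpha$ is a concatenation of segments, and all have the same $\ell$, because segments in different directions are sides of a common block.

The ranges of $z_3$ on horizontally adjacent blocks overlap in at least $b-1$ values. Hence any wall of $a_3$, together with $\lceil b/4\rceil$ positions on each side, is seen by one block. There $a_3$ agrees with the third word of an ideal triple. By lemma~\ref{lem:recog}(a), the two segments of $a_3$ meeting at this wall are segments of that word, so they are consecutive. Thus $a_3$ is a shift of $s_\ell$, and by symmetry so are $a_1$ and $a_2$. The block just used shows that the three shifts sum to zero. The least period of $s_\ell$ is $\ell$, so $\ell\mid L$.

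Conversely, in an ideal triple the auxiliary layers are unique by lemma~\ref{lem:block}, and $e,e'$ are determined by going back $h\leq b$ rows to a wall. It remains to bound them. Any $h'\leq b$ consecutive Fibonacci bits of $s_\ell$ meet at most two segments, so they sum to $\varphi h'+O(1)$. Hence $e=O(1)$. If $Q=\varphi h+O(1)$ of the $h$ rows have $F_2=1$, then $e'$ is $Q-h$ plus a sum of $Q$ consecutive values of $F_1$. So $e'=(\varphi^2+\varphi-1)h+O(1)=O(1)$.
\end{proof}

For a fixed ideal triple, the solutions of rule 4 form the expander code of $g_1,\dots,g_\Delta$ and $C_0$, repeated with period $\ell$. The marks determine $y'$ from $y$. There are $\Delta b^2$ bits and at most $2\cdot\Delta b^2/4$ linear conditions, so the dimension is at least $\Delta b^2/2$.

\subsection{Rigidity}

Let $c$ be a codeword, and let $c'$ be any configuration, with $E$ violations. Call an $\alpha$-line \emph{wrong} if the labels $a_\alpha$ of $c$ and $c'$ differ somewhere on it.

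\begin{lemma}[Rigidity of labels]\label{lem:labels}
There is $\eta_1>0$ with the following property. If the labels of $c$ and $c'$ differ on at most $\eta_1L^2$ sites, then only $O(E)$ lines are wrong. Moreover, after deleting $O(E)$ rows and columns, every remaining mark of $c$ is displayed in $c'$.
\end{lemma}

\begin{proof}
We may assume $E\leq\eta_1L$. A wrong line either contains a violation of rule 1 or is wrong at all of its $L$ sites. So the number $w$ of wrong lines is at most $4\eta_1L$.

For a segment $J$ of $c$, let $J^+$ consist of $J$ and two more segments on each side. Call $J$ \emph{sound} if at most $\rho b$ lines of $J^+$ are wrong. Then at most $C_1w$ lines lie in unsound segments, for an absolute constant $C_1$. Call a block $J_\alpha\times J_\beta$ of $c$ \emph{clean} if no violated constraint meets $J_\alpha^+\times J_\beta^+$. Only $O(E)$ blocks are unclean.

We claim that on a clean block with two sound sides, $c'$ has the same three labels and the same marks as $c$. Inside $J_\alpha^+\times J_\beta^+$, the label $a_\alpha$ of $c'$ is a word on $J_\alpha^+$ with at most $\rho b$ errors. It therefore has a wall within $\rho b+1$ of each of the four walls of $c$ interior to $J_\alpha^+$. The same holds for $\beta$. All blocks of $c'$ between these walls obey rule 2, so between the walls both words are concatenations of segments of a single $s_{\ell'}$. By lemma~\ref{lem:recog}(b), $J_\alpha\times J_\beta$ is a block of $c'$ with the same $\ell$ and the same segment numbers as in $c$. Rule 2 now gives the claim.

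Consider a $\gamma$-line that is wrong at all its sites, and let $\alpha,\beta$ be the other two directions. By the claim, each of its sites lies in an $\{\alpha,\beta\}$-block that is unclean or has an unsound side. Both $z_\alpha$ and $z_\beta$ run once through $\Z_L$ along the line. So the second possibility accounts for at most $C_1w\leq L/2$ sites, if $\eta_1$ is small. The other $L/2$ sites lie in unclean blocks, which contain only $O(Eb^2)=O(EL)$ sites in all. Hence there are $O(E)$ such lines, and $w=O(E)$.

Finally, delete the rows and columns of unsound segments, and the columns of the $O(E)$ marks in unclean blocks.
\end{proof}

\begin{lemma}[Rigidity of data]\label{lem:data}
Assume the hypothesis of lemma~\ref{lem:labels}, and put $\eta_2=10^{-5}$. If the data $y$ of $c$ and $c'$ differ on at most $\eta_2L$ columns, then they differ on only $O(E)$ columns.
\end{lemma}

\begin{proof}
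Let $X$ consist of the rows and columns that are wrong, are deleted in lemma~\ref{lem:labels}, or contain a violation. Then $|X|=O(E)$. Let $S$ and $T$ be the sets of columns and rows outside $X$ on which $y$ and $y'$, respectively, differ from their values in $c$. These lines are active, and the difference on each is a constant nonzero word of $C_0$.

The codeword $c$ has $N=b^2L/\ell\geq L/2$ active columns and as many active rows. Let $M_{ij}$ be the number of marks of $c$ at $(i,j)$, divided by $\Delta L/\ell$. The matrix $M$ is the tensor product of the averaging operator of the $g_\mu$ with the uniform average over $L/\ell$ copies. So it is doubly stochastic and has norm at most $\lambda$ on vectors of mean zero.

For a column in $S$, at least $\Delta/40$ coordinates $\mu$ of the difference are nonzero. Every mark of such a type in this column lies in a row of $T\cup X$. Consequently
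\begin{align*}
\frac{|S|}{40}\leq\langle1_S,M1_{T\cup X}\rangle\leq\frac{|S|\,|T\cup X|}{N}+\lambda\sqrt{|S|\,|T\cup X|}.
\end{align*}
The same reasoning for rows gives $|T|/40\leq|S|+|X|$. If $|S|>|X|$, then $|T\cup X|\leq81|S|$, and we obtain $1/40\leq162\eta_2+9\lambda$, which is false. So $|S|\leq|X|$.
\end{proof}

\section{Higher-dimensional code}\label{sec:Ddim}

\subsection{Definition of the code}

Let $D\geq2$. For $s=1,\dots,D-1$, an \emph{$s$-plane} is a lattice plane parallel to the axes $x_s$ and $x_D$. For each $s$ we take a separate copy of the layers of rules 1--3 and impose these rules on every $s$-plane. We also require the labels of this copy to be constant in the other $D-2$ directions.

Each site holds data $Y\in(\F_2^\Delta)^{\otimes(D-1)}$, constant along $x_D$. For each $s$, split $Y$ into $\Delta^{D-2}$ vectors along its $s$-th tensor factor. Impose rule 4 on each of these vectors in the $s$-planes, each with its own field $y'$. For $D=2$ this is the code of section~\ref{sec:2dim}.

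By lemma~\ref{lem:ground}, a codeword is specified by $D-1$ ideal triples and an element of the tensor product of $D-1$ expander codes. Taking $\ell=L$ in every triple gives
\begin{align}
k\geq(\Delta b^2/2)^{D-1}=\Omega(L^{D-1})\qquad\mbox{for every }L\geq\ell_0.
\end{align}

\subsection{Code distance and energy barrier}

Let $\dist(c,c')$ be the fraction of sites at which some label or $Y$ differs.

\begin{proposition}\label{prop:gap}
There are constants $\eta,C>0$ such that, for every codeword $c$ and every configuration $c'$,
\begin{align}
\dist(c,c')\leq\eta\quad\Longrightarrow\quad\dist(c,c')\leq C\,E(c')/L^{D-1}.
\end{align}
\end{proposition}

\begin{proof}
Put $E=E(c')$ and $\sigma=E/L^{D-1}$. We may assume $\sigma\leq\eta$.

Fix $s$. For an $s$-plane $P$, let $\rho_P$ be the fraction of its sites at which the labels of the $s$-th copy differ from those of $c$. Choose $P,P'$ independently at random. Random corresponding sites of $P$ and $P'$ are joined by $D-2$ axis-parallel pieces. Each piece lies on a uniformly random line of its direction, which contains a violation with probability $O(\sigma)$. So the mean of $|\rho_P-\rho_{P'}|$ is $O(\sigma)$.

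If $\eta\leq\eta_1/4$, at least half of the planes have $\rho_{P'}\leq\eta_1/2$. Hence only a fraction $O(\sigma)$ have $\rho_P>\eta_1$. Lemma~\ref{lem:labels} applies to all the others. Summing over planes and over $s$, the labels differ on a fraction $O(\sigma)$ of the sites.

Let $Z\subset\Z_L^{D-1}$ be the set of $x_D$-parallel lines on which $Y$ differs somewhere. Then $|Z|=O(\eta L^{D-1})$. Each $s$-plane projects to a line of $\Z_L^{D-1}$, which we call \emph{heavy} if it has more than $\eta_2L$ points in $Z$. By lemma~\ref{lem:data} and the preceding paragraph, the lines that are not heavy contain $O(E)$ points of $Z$ in total. So the set $Z'$ of points of $Z$ whose $D-1$ lines are all heavy satisfies $|Z\setminus Z'|=O(E)$.

Suppose that $|Z'|>|Z|/2$. The projection of $Z'$ along any axis has at most $|Z|/(\eta_2L)$ points. The Loomis--Whitney inequality~\cite{LW} bounds $|Z'|^{D-2}$ by the product of the sizes of these $D-1$ projections, and is trivial for $D=2$. It gives $|Z|\geq2^{2-D}(\eta_2L)^{D-1}$, which is impossible for small $\eta$. Thus $|Z|\leq2|Z\setminus Z'|=O(E)$.
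\end{proof}

Distinct codewords have $\dist>0$, since the labels and $Y$ determine the other layers. The proposition then forces $\dist>\eta$, so $d\geq\eta L^D$. Along a path from $c$ to another codeword, $\dist(c,\cdot)$ changes by at most $L^{-D}$ in each step. It must take a value in $[\eta/2,\eta]$, and there the energy is at least $\eta L^{D-1}/(2C)$. Only the alphabet remains to be reduced.

\begin{lemma}[Binary spins]\label{lem:binary}
There is a translation-invariant code with binary spins that also has $k=\Omega(L^{D-1})$, $d=\Omega(L^D)$ and $\mathcal E=\Omega(L^{D-1})$ for all large $L$.
\end{lemma}

The upper bound on $k$ follows from Eq.~(\ref{eq:bound}). Changing one codeword into another in lexicographic order of sites gives $\mathcal E=O(L^{D-1})$. This proves theorem~\ref{thm:main}.

\section{Linear codes}\label{sec:linear}

\subsection{Reduction to one polynomial}

Let $R=\F_p[x_1,\dots,x_D]$, $I_L=(x_1^L-1,\dots,x_D^L-1)$ and $R_L=R/I_L$. Write $|z|$ for the number of nonzero coefficients of $z$. If $q$ is a power of $p$, then $z^q=z(x_1^q,\dots,x_D^q)$. The annihilator of an ideal $\mathfrak a$ in $R_L$ has dimension $\dim R/(\mathfrak a,I_L)$. Indeed, it is the orthogonal complement of $\mathfrak aR_L$ under the nondegenerate form given by the constant term of a product.

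Fix a nonconstant $f\in R$. Let $S=R/(f)$, and let $S_M$ be the image of the polynomials of degree at most $M$. For $M\geq\deg f$ its dimension is $\binom{M+D}{D}-\binom{M-\deg f+D}{D}$, so
\begin{align}
\dim S_M=\Theta(M^{D-1}),\qquad\dim S_M-\dim S_{M-N}=O(NM^{D-2}).\label{eq:hilbert}
\end{align}
The ring $R_L$ is spanned by monomials of degree at most $DL$. If $g$ is coprime to $f$, multiplication by $g$ is injective on $S$. Hence
\begin{align}
k_f(L):=\dim R/(f,I_L)=O(L^{D-1}),\qquad\dim R/(f,g,I_L)=O(\deg g\cdot L^{D-2}),\label{eq:count}
\end{align}
with constants independent of $g$.

\begin{proposition}\label{prop:sparse}
Let $f$ be irreducible and $v\in R\setminus(f)$. There is $\epsilon>0$ such that, whenever $L$ is large and $k_f(L)\geq L^{D-1-\epsilon}$, some $z\in R_L$ satisfies
\begin{align}
fz=0,\qquad vz\neq0,\qquad|z|\leq L^{D-\epsilon}.
\end{align}
\end{proposition}

\begin{proof}[Proof of theorem~\ref{thm:linear} from proposition~\ref{prop:sparse}]
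For each prime $p$ dividing $|\Sigma|$, the codewords killed by $p$ form a translation-invariant code over $\F_p$. Its distance is at least $d$, and $k$ is at most a constant times the sum of the dimensions of these codes. So we may assume $\Sigma=\F_p^m$. The code is then $\{c\in R_L^m:Hc=0\}$ for a fixed matrix $H$ over $R$.

If $H$ has rank less than $m$, a polynomial vector in its kernel gives $d=O(1)$. Otherwise let $g$ be the greatest common divisor of the $m\times m$ minors. Each minor annihilates every codeword $c$. So $gc$ is annihilated by the ideal of the minors divided by $g$, which contains two coprime elements by prime avoidance. By Eq.~(\ref{eq:count}), the dimension of the code is at most
\begin{align*}
m\sum_{f\mid g}k_f(L)+O(L^{D-2})=O(L^{D-1}),
\end{align*}
where the sum runs over irreducible factors with multiplicity.

If $k>L^{D-1-\epsilon/2}$ and $L$ is large, one of these factors has $k_f(L)\geq L^{D-1-\epsilon}$. Modulo $f$ the rank of $H$ is less than $m$. So there is a fixed $\mathbf v\in R^m$ with $H\mathbf v\equiv0\pmod f$ and with some entry $v\notin(f)$. The proposition gives a nonzero codeword $z\mathbf v$ of weight $O(L^{D-\epsilon})$. Decreasing $\epsilon$ absorbs the constants.
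\end{proof}

From now on $f$ and $v$ are fixed as in the proposition, and $K$ is the fraction field of $S$. We may assume that $f$ is not a multiple of a variable, since otherwise $k_f(L)=0$.

\subsection{Sparse multipliers}

The model case is $L=q-1$, with $q$ a power of $p$. Then $f^q=f$ in $R_L$, so $f$ annihilates $1-f^{q-1}$. For $f=1+x_1+x_2$ this word is a Sierpinski triangle. In general $f^{q-1}$ need not be sparse: over $\F_4=\F_2(\zeta)$, the polynomial $1+x_1+x_2+\zeta x_1x_2$ gives $q^2$ terms. We therefore multiply by a polynomial that cuts a hole at every scale.

\begin{lemma}[Sparse multipliers]\label{lem:hole}
There are $0<\epsilon_0<1$ and $h\in R\setminus(f)$ such that, for each power $q$ of $p$, some power $h_q$ of $h$ satisfies $\deg h_q\leq2q$ and
\begin{align}
|h_q|+|h_qf^{q-1}|=O(q^{D-\epsilon_0}).
\end{align}
\end{lemma}

\begin{proof}
Put $r=\deg f+1$, and let $Q>r$ be a large power of $p$. For $\deg h\leq Q$, both $h$ and $hf^{Q-1}$ have degree at most $rQ$. Require their supports to avoid $[-r,0]^D+Q\Z^D$. The number of these linear conditions is bounded independently of $Q$, while $\dim S_Q\to\infty$. So there is a solution $h\notin(f)$.

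Let $w$ be $h$ or $hf^{Q-1}$. Put $w_0=1$, $w_j=w\,w_{j-1}^Q$ and $U_j=\supp w_j+[0,r]^D$. The set $\supp w+[0,r]^D$ lies in $Q[0,r]^D+[0,Q)^D$ and avoids $Q\Z^D$, where all boxes consist of integer points. Therefore
\begin{align*}
U_j\subset QU_{j-1}+\big([0,Q)^D\setminus\{0\}\big),\qquad|w_j|=O\big((Q^D-1)^j\big).
\end{align*}
Define $\epsilon_0$ by $Q^{D-\epsilon_0}=Q^D-1$. Write $q=Q^jq_1$ with $q_1<Q$, and take $h_q=h^{q_1(1+Q+\dots+Q^{j-1})}$. Then $h_q=w_j^{q_1}$ for the first choice of $w$, and $h_qf^{q-1}=w_j^{q_1}f^{q_1-1}$ for the second.
\end{proof}

Let $\theta$ be the product of the finitely many polynomials outside $(f)$ of degree at most $\deg f+\deg v+2$. Then $\theta\notin(f)$. It plays the role of a test element~\cite{HH}.

\begin{lemma}[Lifting]\label{lem:lift}
Let $z'\in R_{L'}$ satisfy $fz'=0$ and $\theta z'\neq0$, and let $q$ be a power of $p$. Then $z=h_qf^{q-1}(z')^q\in R_{qL'}$ satisfies $fz=0$, $vz\neq0$ and $|z|=O(q^{D-\epsilon_0}|z'|)$.
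\end{lemma}

\begin{proof}
We have $fz=h_q(fz')^q=0$, and the weight bound follows from lemma~\ref{lem:hole}. Write $vh_qf^{q-1}=\sum_{a\in[0,q)^D}x^ag_a^q$. The left side is not divisible by $f^q$, so some $g_a$ lies outside $(f)$. Its degree is at most $\deg f+\deg v+2$, so it divides $\theta$, and $g_az'\neq0$. The terms of $vz=\sum_ax^a(g_az')^q$ are supported on different cosets of $q\Z^D$. Hence $vz\neq0$.
\end{proof}

\subsection{Code distance}

For $p\nmid L$, let $\mathcal P$ be the set of zeros of $f$ over $\overline\F_p$ whose coordinates are $L$-th roots of unity. Then $k_f(L)=|\mathcal P|$. By Eq.~(\ref{eq:count}), a polynomial $g\notin(f)$ vanishes at only $O(\deg g\cdot L^{D-2})$ points of $\mathcal P$. Below, the constant in $L^{O(\epsilon)}$ does not depend on $\epsilon$ or $L$.

\begin{lemma}[Special sizes]\label{lem:special}
Suppose that no monomial $x^\gamma\in K$ with $\gamma\in\Z^D\setminus\{0\}$ is algebraic over $\F_p$. Let $\epsilon$ be small, and let $L$ be large and prime to $p$. If $|\mathcal P|\geq L^{D-1-\epsilon}$, then
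\begin{align}
sL=a+bq
\end{align}
for a power $q\leq L$ of $p$ and integers $s\neq0$, $a$, $b$ of absolute value at most $L^{O(\epsilon)}$.
\end{lemma}

\begin{lemma}[Sparse word]\label{lem:word}
Let $\epsilon$ be small, and let $L$ be large and prime to $p$. If $|\mathcal P|\geq L^{D-1-\epsilon}$, then some $z\in R_L$ has $fz=0$, $\theta z\neq0$ and $|z|\leq L^{D-\epsilon_0/2}$.
\end{lemma}

\begin{proof}
We work with Laurent polynomials. Suppose first that some $x^\gamma$ with $\gamma\neq0$ is algebraic, and hence a root of unity. Then $f$ divides $y^j-1$ for some $j\geq1$ and some primitive monomial $y$. Since $y$ is part of a monomial coordinate system, $f$ is a monomial times an irreducible polynomial $f_0(y)$. Choose $P\in\mathcal P$ with $\theta(P)\neq0$. As $f_0$ vanishes at $y(P)$, it divides the separable polynomial $y^L-1$. The word $z=(y^L-1)/f_0(y)$ has weight at most $L$, is annihilated by $f$, and is nonzero at $P$.

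Otherwise apply lemma~\ref{lem:special}. It gives $b\neq0$ and $q\geq L^{1-O(\epsilon)}>|s|$. Since $a\equiv sL\pmod q$, the same power of $p$ divides $a$ and $s$, and it is smaller than $q$. After dividing $s,a,q$ by this power, we have $p\nmid a$ and $q>1$. In $R_L$ we have $x_i^{-a}=x_i^{bq}$ for all $i$.

Write $x^{-a}=(x_1^{-a},\dots,x_D^{-a})$, and similarly $x^b$. The polynomials $g$ with $g(x^{-a})=0$ in $K$ form a prime ideal of height one. Let $g$ be its generator. Polynomials of degree at most $M$ have dimension $\Theta(M^D)$, and their images in $K$ have dimension $O((|a|M)^{D-1})$. So $\deg g=O(|a|^{D-1})$.

At each $P\in\mathcal P$ we have $g(P^b)^q=g(P^{-a})=0$. There are too many such points for $g(x^b)$ to lie outside $(f)$. Thus
\begin{align*}
g(x^{-a})=fA,\qquad g(x^b)=fB,
\end{align*}
where $A$ and $B$ have degrees and weights at most $L^{O(\epsilon)}$. Moreover $A\notin(f)$. To see this, choose $i$ with $\partial_ig\neq0$. Then $(\partial_ig)(x^{-a})\neq0$ in $K$ and $p\nmid a$, so the derivative of $fA$ in $x_i$ is not divisible by $f$.

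In $R_L$ we have $fA=(fB)^q$. Hence $f$ annihilates
\begin{align}
z=h_q\,(A-f^{q-1}B^q).
\end{align}
Some $P\in\mathcal P$ is not a zero of $\theta hA$, and there $\theta z=\theta h_qA\neq0$. Finally $|B^q|=|B|$, so lemma~\ref{lem:hole} gives $|z|\leq L^{D-\epsilon_0+O(\epsilon)}$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:sparse}]
Write $L=p^jL'$ with $p\nmid L'$. For every power $q$ of $p$,
\begin{align}
q^{D-1}k_f(L')\leq k_f(qL')=O\big(q^{D-1}k_f(L')\big).\label{eq:scale}
\end{align}
Indeed, over $\overline\F_p$ the ring $R_{qL'}$ is a product of local rings of dimension $q^D$, and $k_f(L')$ of them sit at zeros of $f$. In each of those $f^q=0$, so the quotient by $f$ has dimension at least $q^{D-1}$. Its dimension is at most $\dim S_{Dq}$.

If $L'>\sqrt L$, Eq.~(\ref{eq:scale}) gives $k_f(L')\geq(L')^{D-1-3\epsilon}$. Apply lemma~\ref{lem:word} at size $L'$ and then lemma~\ref{lem:lift}. The resulting word has weight $O(L^{D-\epsilon_0/4})$.

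If $L'\leq\sqrt L$, choose $L''=qL'$ in $[\sqrt L,p\sqrt L)$. Then $k_f(L'')=\Omega((L'')^{D-1-2\epsilon})$, which exceeds $\dim R/(f,\theta,I_{L''})=O((L'')^{D-2})$. So some $z'\in R_{L''}$ has $fz'=0$ and $\theta z'\neq0$. Its lift to size $L$ has weight $O(L^{D-\epsilon_0/2})$.
\end{proof}

\section{Discussion and open questions}\label{sec:open}

\subsection{The rest of the tradeoff}

Without translation invariance, the other points of Eq.~(\ref{eq:bound}) are reached by placing small optimal codes side by side~\cite{LWH}. One fixed interaction cannot do this on all tori.

\begin{fact}\label{fact:corner}
If a translation-invariant code, linear or not, has $d\to\infty$ as $L\to\infty$ through all integers, then $k=O(L^{D-1})$.
\end{fact}

\begin{proof}
Suppose that two distinct codewords on $\Z_L^D$ agree at every site with a coordinate in $[0,\omega)$. Repeat the first periodically on $\Z_{jL}^D$, and replace one period by the second. The result is again a codeword, so $d\leq L^D$ at all sizes $jL$, a contradiction. Thus $O(L^{D-1})$ spins determine a codeword.
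\end{proof}

\subsection{Open questions}

The interaction range in theorem~\ref{thm:main} is enormous, and a small example would be valuable. We have proved an energy barrier but no bound on memory time at positive temperature.

Theorem~\ref{thm:linear} concerns periodic boundary conditions, and its exponent depends on the rule. It does not cover linear bulk rules with boundary terms, the class containing the codes of~\cite{Yoshida}. We do not know whether specially chosen boundary terms can give such a rule the parameters $k=\Theta(L^{D-1})$ and $d=\Theta(L^D)$. The quantum part of the question in~\cite{LWH} is also untouched.

\appendix

\section{Proofs of some lemmas}

\subsection{Proof of lemma~\ref{lem:recog}}

We first show that if $h\geq1$ and $I$ is an interval of at least $16h$ nonnegative integers, then $t(u)\neq t(u+h)$ for at least $|I|/8$ values $u\in I$.

Write $h=2^jh'$ with $h'$ odd. We have $t(4x+1)=t(4x+2)$. On the other hand $t(4x+1+h')\neq t(4x+2+h')$, because $4x+1+h'$ is even. So $t(y)\neq t(y+h')$ for $y=4x+1$ or for $y=4x+2$. Since $t(2^jy+y')\equiv t(y)+t(y')$ for $0\leq y'<2^j$, disagreements fill at least a quarter of each interval $[2^{j+2}x,2^{j+2}(x+1))$. The intervals of this form inside $I$ cover at least half of $I$, which proves the statement.

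(a) By this statement, a nonzero shift of at most $b/100$ causes at least $b/32$ disagreements. The field $t(u)$ therefore shows that the starting points coincide, and then $t(u+b)$ shows that $b=b'$. The fields $\lfloor100g/b\rfloor$ are constant on a segment, so they agree. Corresponding values of $g$ thus differ by less than $b/100$, and the fields $t(u+g)$ show that they are equal.

(b) Suppose that $b'<b/10$. Complete segments of $a$ then cover at least $b/4$ positions in the first half of $J$. At least a third of these have $\chi=1$ in $a$, while all have $\chi=0$ in $s_\ell$. This gives too many errors, so $b'\geq b/10$.

The two words agree somewhere within $\rho b+1$ positions on each side of the start of $J$. So $a$ has a wall in that range, which starts a segment $J'$. If $|b-b'|>b/100$, the points where $\chi$ turns to $1$ in $J$ and in $J'$ are at least $b/300$ apart. After the earlier of them, that word keeps $\chi=1$ for at least $b/25$ positions. This gives at least $b/300>\rho b$ errors in $J$. Hence $|b-b'|\leq b/100$, and part (a) applies to $J\cap J'$. \qed

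\subsection{Proof of lemma~\ref{lem:block}}

Use $(z_\alpha,z_\beta)$ as coordinates. The labels in a block are determined by the words on its bottom row and its right column. For the pair $\{1,2\}$, add a bounded number of flags that are constant along the columns of the block, and as many that are constant along its rows. They indicate the column and the row of each possible mark, listed in order of $\mu$ and then of position. A site displays a mark when both of its flags are on.

A deterministic multitape Turing machine can recognize the two boundary words of an ideal block, with the correct flags, in time $O(b)$. It reads $\ell$ and the two segment numbers from field (iii) and checks $\ell\geq\ell_0$. It finds the positions of the marks and the offset of the third label by arithmetic on $O(\log b)$-digit numbers. It then generates the $O(1)$ relevant segments and compares them with the input. This takes linear time, since prefixes of $t$ and $F$ are produced by iterating substitutions of exponential growth.

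Let the auxiliary layer hold the space-time diagram of this machine, with one row for each step. The state and the scanned symbols are kept in a field that is constant along the row and is checked at the heads. This makes every transition a local constraint. Fold the diagram like an accordion a fixed number of times in both directions, with the creases on the sides of the block. This provides any fixed multiple of the width as space and of the height as time.

The bottom word is the initial tape. On the first sheet the machine copies the right-hand word to another tape, one letter per step, receiving it through the row-constant field. We require the machine to stay within its space and to have accepted by the last row, idling after acceptance. A valid filling then exists exactly for ideal blocks. It is unique because the machine is deterministic and accepts only one choice of flags. \qed

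\subsection{Proof of lemma~\ref{lem:binary}}

Fix a large constant $w$. For each axis choose a label that varies along it. Add a counter modulo $w$ that is zero on the walls of this label and otherwise increases by one along the axis. Forbid two walls at distance less than $w$. The counters are determined by the labels. The codewords now correspond to a subset of the old ones, which for large $L$ includes those with $\ell=L$. So the three lower bounds persist.

Cut each axis at every zero of the counter that is followed by $w-1$ positions without a wall. This divides each codeword into boxes with sides in $[w,2w)$. The counters in a box are determined by its shape.

Let $\omega$ be the range of the old rules, and choose $L_0$ with $\eta L_0^D>(2w)^D$. Among all codewords of all sizes $L\geq L_0$, the old layers in a box are determined by its shape and by its outer shell of thickness $\omega$. Otherwise, transplanting one interior into the other codeword would give two distinct old codewords at distance at most $(2w)^D$. So a box is described by $O(w^{D-1})$ bits, with a constant independent of $w$.

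Write these bits at the sites of the box whose relative coordinates are all even and lie in $[2,w-2]$. There is room if $w$ is large. Put ones at the corner of the box and at its neighbor along $x_1$, and zeros elsewhere. The only adjacent ones are at corners, so the boxes can be recognized locally. We obtain finite-range, translation-invariant maps $\Phi$ (encoding) and $\Psi$ (decoding) with $\Psi\Phi(c)=c$ on codewords. Extend both maps arbitrarily to other local patterns.

The binary constraint requires each window of a fixed large side to occur in $\Phi(c)$ for some codeword $c$ of size at least $L_0$. Where a binary configuration $x$ obeys it, $\Psi(x)$ has no violation and $\Phi\Psi(x)=x$. Hence $\Psi$ is a bijection between the two sets of codewords, and $E(\Psi(x))=O(E(x))$. Flipping one bit changes $O(1)$ sites of $\Psi(x)$, and these can be changed one at a time at an extra energy $O(1)$. So $k$ is unchanged, and $d$ and $\mathcal E$ drop by at most constant factors. \qed

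\subsection{Proof of lemma~\ref{lem:special}}

Constants $c,C>0$ below depend only on $f$ and may change from line to line.\\

\tb{Taylor expansion:}
Since $f$ is not a $p$-th power, we may assume $\partial_Df\neq0$. Then $\delta=x_D\partial_Df$ is nonzero in $S$, and $x_1,\dots,x_{D-1}$ is a separating transcendence basis of $K$. Take variables $t=(t_1,\dots,t_{D-1})$ and put
\begin{align*}
y_i=1+\delta^2t_i\quad(i<D),\qquad y_D=1+\delta\xi.
\end{align*}
After division by $\delta^2$, the equation $f(x_1y_1,\dots,x_Dy_D)=0$ reads $\xi=\Theta(t,\xi)$. Here $\Theta$ is a fixed polynomial with coefficients in $S_C$, made of linear terms in $t$ and terms of degree at least two in $(t,\xi)$. It has a unique solution $\xi\in S[[t]]$ without constant term. By induction on $|\beta|$, the coefficient of $t^\beta$ in $\xi$ lies in $S_{C(2|\beta|-1)}$.

The map $\tau(x_i)=x_iy_i$ is a ring homomorphism $S\to S[[t]]$ equal to the identity modulo $t$, so it extends to $K$. Extend it to $K[u_1,\dots,u_D]$ by $\tau(u_i)=u_iy_i^L$. It then commutes with the substitution $\ev:u_i\mapsto x_i^L$.

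Let $V(A,N)$ be the space of polynomials in $u$ of degree at most $N$ with coefficients in $S_A$. Write $\tau(G)=\sum_\beta G_\beta t^\beta$. Every monomial in $u$ that occurs in $G_\beta$ occurs in $G$, and
\begin{align}
G\in V(A,N)\quad\Longrightarrow\quad G_\beta\in V(A+C|\beta|,N).\label{eq:tame}
\end{align}

\tb{An auxiliary polynomial:}
Let $T$ be the least power of $p$ with $T\geq L^{2D\epsilon}$, and let $N=\lceil CT^{1-1/D}\rceil\leq T$. The space $V(T,N)$ has dimension $\Theta(T^{D-1}N^D)$. By Eq.~(\ref{eq:tame}), requiring $G_\beta$ to vanish at $u=(1,\dots,1)$ for all $|\beta|<T$ imposes $O(T^{2D-2})$ linear conditions. For large $C$ there is a solution $G\neq0$. We claim that $F=\ev(G)$ is zero in $S$.

All but $O(L^{D-2})$ points $P\in\mathcal P$ have $\delta(P)\neq0$. For such a point, apply $\tau$ and evaluate the coefficients at $P$. This gives a surjection
\begin{align*}
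\overline\F_p\otimes S\to\overline\F_p[[t]]/(t)^T.
\end{align*}
It kills $F$, because $P_i^L=1$. It kills each $x_i^{LT}-1$, because $T$ is a power of $p$. The kernels for different points are comaximal, so
\begin{align*}
\dim R/(f,F,I_{LT})\geq c\,|\mathcal P|\,T^{D-1}.
\end{align*}
If $F\neq0$, Eq.~(\ref{eq:count}) bounds the left side by $CNL(LT)^{D-2}$. Then $|\mathcal P|\leq CL^{D-1}T^{-1/D}\leq CL^{D-1-2\epsilon}$, contrary to the hypothesis. So $\ev(G)=0$, with $G\in V(T,T)$. Let $G_0$ be an irreducible factor of $G$ in $K[u]$ with $\ev(G_0)=0$.\\

\tb{Uniqueness of the relation:}
We claim that $G_0$ divides every $G'\in V(A',T)$ with $\ev(G')=0$, provided $A'\leq cL/T$.

Let $W(A,M)$ be the image of $V(A,M)$ in the domain $K[u]/(G_0)$. The subspace $G\cdot V(A-T,M-T)$ maps to zero. So Eq.~(\ref{eq:hilbert}) gives, for $A\geq M\geq2T$,
\begin{align}
\dim W(A,M)\leq CT(AM)^{D-1}.\label{eq:upper}
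\end{align}
For $A<L$, the monomials of $V(A,M)$ that involve neither $x_D$ nor $u_D$ are sent by $\ev$ to distinct monomials in $x_1,\dots,x_{D-1}$. These are linearly independent, so $\dim\ev W(A,M)\geq c(AM)^{D-1}$.

If $G_0\nmid G'$, multiplication by $G'$ embeds $W(A-A',M-T)$ in the kernel of $\ev$ on $W(A,M)$. Thus
\begin{align*}
\dim W(A,M)\geq c(AM)^{D-1}+\dim W(A-A',M-T).
\end{align*}
Start from $A=L-1$ and $M=2JT$, and iterate $J$ times. As long as $JA'\leq A/2$, this gives $\dim W(A,M)\geq cJ(AM/4)^{D-1}$. Taking $J$ to be a large constant times $T$ contradicts Eq.~(\ref{eq:upper}). The requirement $M\leq A$ holds because $\epsilon$ is small. This proves the claim.\\

\tb{A $q$-th power:}
Every $G_\beta$ satisfies $\ev(G_\beta)=0$. By Eq.~(\ref{eq:tame}) and the claim, $G_0$ divides $G_\beta$ for $|\beta|<cL/T$. In other words, $\tau(G)$ has order at least $cL/T$ as a power series in $t$ over the domain $K[u]/(G_0)$.

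Write $G=G_0^jG_1$ with $j\leq T$ and $G_0\nmid G_1$. Then $\tau(G_1)$ has order zero, so $\tau(G_0)$ has order at least $cL/T^2$. Let $q$ be the largest power of $p$ not exceeding this number. For $|\beta|<q$, the polynomial $(G_0)_\beta$ is a multiple of $G_0$ of no larger degree, and hence a scalar multiple. Thus $\tau(G_0)\equiv\Lambda G_0\pmod{(t)^q}$ for a unit $\Lambda\in K[[t]]$.

Write $G_0=\sum_\alpha c_\alpha u^\alpha$. It has at least two terms, since $\ev(G_0)=0$. Let $\alpha$ and $\alpha'$ be its lexicographically largest and smallest exponents. Comparing coefficients shows that
\begin{align*}
w=(c_\alpha/c_{\alpha'})\,x^{L(\alpha-\alpha')}\qquad\mbox{satisfies}\qquad\tau(w)\equiv w\pmod{(t)^q}.
\end{align*}
The linear terms of $\tau$ are the derivations $\delta^2x_i\,\partial/\partial x_i$ for $i<D$, whose common kernel in $K$ is $K^p$. So $w=w_1^p$, and $\tau(w_1)\equiv w_1\pmod{(t)^{q/p}}$. By induction, $w$ is a $q$-th power in $K$.\\

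\tb{Valuations:}
Consider the normalization of the projective closure of $\{f=0\}$. By hypothesis $x^{\alpha-\alpha'}$ is transcendental, so it has a pole along some prime divisor. Let $\nu$ be the corresponding valuation, and put $s=\nu(x^{\alpha-\alpha'})\neq0$.

The polar divisor of a nonzero $g\in S_T$ is at most $T$ times the divisor at infinity, and its zero divisor has the same degree. Hence $|\nu(g)|\leq CT$. In particular $|s|\leq CT$.

For a polynomial in $u$, let $\nu$ denote the least valuation of its coefficients. By Gauss's lemma this is additive on products. The excess of the valuation of the leading coefficient over this minimum is therefore additive too, and it is nonnegative. It is at most $CT$ for $G$, and so also for its factor $G_0$. The same holds for the trailing coefficient. Thus $a=-\nu(c_\alpha/c_{\alpha'})$ satisfies $|a|\leq CT$.

Since $w$ is a $q$-th power, $\nu(w)=sL-a$ equals $bq$ for an integer $b$. Finally $|b|\leq CTL/q\leq CT^3$, and $T=L^{O(\epsilon)}$. \qed

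\end{document}
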